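\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\e}{\mathrm{e}}
\newcommand{\CC}{\mathbb{C}}
\begin{document}

\title{\textbf{Elementary B\"{a}cklund transformation}\\
\textbf{and all rational solutions of the}\\
\textbf{Drinfeld--Sokolov--Satsuma--Hirota system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using Wilson's bispectral involution, we find all the solutions of the
Drinfeld--Sokolov--Satsuma--Hirota system that are rational in $x$, with no
condition at infinity. The growing solutions form Wronskian families which are
rational in $t$ as well, with one exception: a family on an elliptic
background, governed by the even monodromy-free Schr\"{o}dinger potentials of
quartic growth. We also prove the conjecture of Karasu and Sakovich that their
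B\"{a}cklund transformation is a product of two elementary ones. Starting from
solutions polynomial in $x$, the elementary transformations generate every
solution rational in $x$ and $t$, but no non-polynomial member of the elliptic
family.\medskip

Short title: \textit{B\"{a}cklund transformation and all rational solutions}

PACS numbers: \textit{02.30.Ik, 02.30.Jr}\bigskip
\end{abstract}

The coupled evolution equations
\begin{equation}
u_{t}+u_{xxx}-6uu_{x}-6v_{x}=0\qquad v_{t}-2v_{xxx}+6uv_{x}=0 \label{dssh}
\end{equation}
known as the Drinfeld--Sokolov--Satsuma--Hirota (DSSH) system, go back to
\cite{DS,SH}. Karasu and Sakovich \cite{KS} derived a B\"{a}cklund
transformation of (\ref{dssh}) and applied it once to the zero solution. They
obtained four types of rational solutions and one exponential type, but no
solitary wave, and therefore conjectured that their transformation is a product
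of two elementary ones. Darboux transformations, solitons and rational
solutions of (\ref{dssh}), or of the closely related Hirota--Satsuma system,
were constructed in \cite{Wei,LU,TMHW,HL,HCR}. More recently, Kac and van de
Leur \cite{KL} described the polynomial tau-functions of the reduced CKP
hierarchies. These give rational solutions of (\ref{dssh}) with $u\to0$ as
$x\to\infty$.

In this paper, we prove the conjecture of \cite{KS} (theorem~\ref{t1}),
determine all the solutions of (\ref{dssh}) that are rational in $x$
(theorem~\ref{t2}), and decide which of them can be generated from solutions
polynomial in $x$ (theorem~\ref{t3}). Our main concern is with the solutions
that grow as $x\to\infty$, of which we know no earlier classification. Several
tools are borrowed. The interchange of second-order factors of a self-adjoint
fourth-order operator appears in \cite{HLO}, and binary Darboux transformations
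are standard \cite{MS,HL}. The study of rational solutions through their poles
and Baker functions originates in \cite{AMM,Kri}. We rely on Wilson's
bispectral involution \cite{W1} and on the results of Duistermaat and
Gr\"{u}nbaum \cite{DG} and Oblomkov \cite{Obl} on monodromy-free potentials.
A link between Oblomkov's potentials and Wilson's theory was found by Kasman
and Milson \cite{KM}.

We work locally, with complex analytic functions. As in \cite{KS}, a solution
is described by its potential $w$, where
\begin{equation}
u=w_{x}\qquad v=\tfrac{1}{6}\left(w_{t}+w_{xxx}-3w_{x}^{2}\right) \label{uv}
\end{equation}
so that (\ref{dssh}) becomes
\begin{equation}
w_{tt}-w_{xxxt}-2w_{xxxxxx}+18w_{x}w_{xxxx}+36w_{xx}w_{xxx}
-36w_{x}^{2}w_{xx}=0. \label{eq}
\end{equation}
This equation admits the shifts
\begin{equation}
x\to x+x_{0}\qquad t\to t+t_{0}\qquad w\to w+c_{1}t+c_{0}. \label{shift}
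\end{equation}
With $\partial=\partial_{x}$ and $r=u^{2}-u_{xx}+v$, the system (\ref{dssh}) is
equivalent to $L_{t}=[A,L]$, where
\begin{equation}
L=\partial^{4}-2\partial u\partial+r\qquad
A=-4(L^{3/4})_{+}=-4\partial^{3}+6u\partial+3u_{x}. \label{lax}
\end{equation}
The subscripts $\pm$ select the differential and the integral part of a
pseudodifferential operator, $\res$ is its coefficient of $\partial^{-1}$, and
$*$ will denote the formal adjoint. Since $L=(\partial^{2}-u)^{2}+v$, the second
relation in (\ref{uv}) reads $w_{t}=8\res L^{3/4}$.

\begin{lemma}\label{l1}
Let $w$ be a solution, let $L'=L+O(\partial^{-2})$ commute with
$\partial_{t}-A$, and let $K=\partial^{n}+K_{1}\partial^{n-1}+\cdots$. Suppose
that $\tilde L=KL'K^{-1}$ and $\tilde A=(KA+K_{t})K^{-1}$ are differential
operators and $\tilde L^{*}=\tilde L$. Then they form the Lax pair of the
solution $\tilde w=w+2K_{1}$.
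\end{lemma}

\begin{proof}
Conjugation gives $\tilde L_{t}=[\tilde A,\tilde L]$ and
$\tilde u=u+2K_{1,x}$. Moreover,
\[
\tilde A+4\tilde L^{3/4}=4K(L'^{\,3/4})_{-}K^{-1}+K_{t}K^{-1}.
\]
The right-hand side has negative order, so $\tilde A=-4(\tilde L^{3/4})_{+}$.
Taking residues, we get $8\res\tilde L^{3/4}=w_{t}+2K_{1,t}$.
\end{proof}

We begin with the elementary transformation. The solutions of
$L\psi=\lambda\psi$, $\psi_{t}=A\psi$ form a four-dimensional space
$E_{\lambda}$. The expressions
\begin{align*}
\Omega(f,g)&=gf_{xxx}-g_{x}f_{xx}+g_{xx}f_{x}-g_{xxx}f-2u(gf_{x}-g_{x}f)\\
C(f,g)&=6ufg-4(fg_{xx}-f_{x}g_{x}+f_{xx}g)
\end{align*}
satisfy $\partial\Omega=gLf-fLg$ and $\partial C=gAf+fAg$. Two bilinear
differential expressions with the same $x$-derivative coincide. Therefore
\[
\Omega_{t}(f,g)+\Omega(Af,g)+\Omega(f,Ag)=C(Lf,g)-C(f,Lg)
\]
where $\Omega_{t}$ is obtained by differentiating the coefficients. It follows
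that $\Omega$ is a constant symplectic form on $E_{\lambda}$.

Take a Lagrangian plane in $E_{\lambda}$, with a basis $\psi_{1},\psi_{2}$, and
let $Q$ be the monic second-order operator annihilating it. Then
$L-\lambda=Q'Q$ for some $Q'$. Integration by parts in two steps shows that
$\Omega(f,g)=0$ whenever $Qf=0$ and $Q'^{*}g=0$. Hence $\ker Q'^{*}$ is the
orthogonal complement of $\ker Q$, which is $\ker Q$ itself, and $Q'=Q^{*}$.
The operator $QA+Q_{t}$ annihilates $\psi_{1}$ and $\psi_{2}$, so it is right
divisible by $Q$. Lemma~\ref{l1} now gives a new solution,
\begin{equation}
L-\lambda=Q^{*}Q\qquad\tilde L-\lambda=QQ^{*}\qquad
\tilde w=w-2\partial\log\Wr(\psi_{1},\psi_{2}) \label{el}
\end{equation}
where $\Wr$ is the Wronskian. We call (\ref{el}) the \emph{elementary
transformation} with parameter $\lambda$. Put $p=\tilde w-w$ and
$q=\tilde w+w$. The coefficients of $\partial^{2}$ in (\ref{el}) give
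$Q=\partial^{2}+\frac12p\partial+\frac14p_{x}+\frac18p^{2}-\frac12q_{x}$, and
the difference and the sum of the free terms give
\begin{gather}
p_{t}=\left(2p_{xx}-3pq_{x}+\tfrac12p^{3}\right)_{x} \label{e1}\\
q_{t}+q_{xxx}-\tfrac32q_{x}^{2}-\tfrac32pp_{xx}-\tfrac34p_{x}^{2}
+\tfrac32p^{2}q_{x}-\tfrac{3}{16}p^{4}=12\lambda. \label{e2}
\end{gather}
The construction can be carried out in formal power series in $t-t_{0}$ for any
initial values of $p$ and $q$. Since (\ref{e1})--(\ref{e2}) is an evolution
system, all its solutions arise in this way. Thus it is a B\"{a}cklund
transformation of (\ref{eq}) into itself.

This transformation does produce solitary waves from $w=0$. Let
$\lambda=\kappa^{4}$, $\xi=\kappa x-4\kappa^{3}t$,
$\zeta=\mathrm{i}\kappa x+4\mathrm{i}\kappa^{3}t$ and
$\epsilon=\e^{\mathrm{i}\pi/4}$. The plane spanned by
$\e^{\xi}+\epsilon\e^{-\zeta}$ and $\e^{\zeta}-\mathrm{i}\epsilon\e^{-\xi}$ is
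Lagrangian and gives
$\tilde w=-2\partial\log\left(\sqrt2+\cosh(\mu x+2\mu^{3}t)\right)$ with
$\mu=(1+\mathrm{i})\kappa$.

The transformation of \cite{KS} is $\tilde w=w-2\phi_{x}/\phi$, where
\[
a_{x}+\tfrac16T+\tfrac13S=0\qquad
a_{t}+a_{xxx}-\tfrac32a_{x}^{2}+\tfrac32a_{x}T+\tfrac38T^{2}=k
\]
with $a=w-\phi_{xx}/\phi_{x}$, $T=-\phi_{t}/\phi_{x}$, and $S$ the Schwarzian
derivative of $\phi$. If $\phi_{x}=\psi^{2}$, the first equation becomes
$\phi_{t}=C(\psi,\psi)$, which implies $\psi_{t}=A\psi$. The second then becomes
$6L\psi=k\psi$. So this transformation is
\begin{equation}
\tilde w=w-2\phi_{x}/\phi\qquad\phi_{x}=\psi^{2}\qquad
\phi_{t}=C(\psi,\psi)\qquad\psi\in E_{k/6}. \label{ks}
\end{equation}

\begin{theorem}\label{t1}
Let $w$ and $\tilde w$ be solutions, and let a monic differential operator $B$
satisfy
\begin{equation}
\tilde LB=BL\qquad(\partial_{t}-\tilde A)B=B(\partial_{t}-A)\qquad B^{*}B=F(L)
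\label{B}
\end{equation}
where $F(\lambda)=\prod_{i=1}^{n}(\lambda-\lambda_{i})$. Then
$B=Q_{n}\cdots Q_{1}$, where the $Q_{i}$ define successive elementary
transformations with parameters $\lambda_{i}$. In particular, (\ref{ks}) is a
product of two elementary transformations, both with parameter $k/6$.
\end{theorem}

\begin{proof}
Define a bilinear expression $\Gamma$ by
$\partial\Gamma(f,g)=(Bf)(Bg)-gB^{*}Bf$. Comparing $x$-derivatives, we find
\[
\tilde\Omega(Bf,Bg)-\Omega(F(L)f,g)=\Gamma(Lf,g)-\Gamma(f,Lg).
\]
Thus $B\colon E_{\lambda}\to\tilde E_{\lambda}$ multiplies the symplectic form by
$F(\lambda)$. In terms of initial values at a fixed point, $B$ is a polynomial
matrix $M(\lambda)$ with $M^{T}\tilde JM=F(\lambda)J$, where $J$ and $\tilde J$
are the constant matrices of the forms. It follows that
$MJ^{-1}M^{T}=F(\lambda)\tilde J^{-1}$, first for $F(\lambda)\neq0$ and then for
all $\lambda$. At $\lambda=\lambda_{1}$ this says that $\ker M$ contains its
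orthogonal complement, which is the image of $J^{-1}M^{T}$. Hence $\ker M$
contains a Lagrangian plane. For the corresponding $Q_{1}$ we have $B=B'Q_{1}$.
The operator $B'$ satisfies (\ref{B}) with $w$ replaced by its elementary
transform and $F$ by $F/(\lambda-\lambda_{1})$, and induction applies.

For (\ref{ks}), put $\lambda=k/6$ and $K=1-(\psi/\phi)\partial^{-1}\psi$. The
identity
$\partial^{-1}\phi_{x}\partial^{-1}=\phi\partial^{-1}-\partial^{-1}\phi$ gives
$KK^{*}=1$. Also,
\begin{align*}
B:=K(L-\lambda)&=L-\lambda-(\psi/\phi)\,\Omega(\,\cdot\,,\psi)\\
KA+K_{t}&=A-(\psi/\phi)\,C(\,\cdot\,,\psi)-(\psi/\phi)_{t}\,\partial^{-1}\psi.
\end{align*}
After multiplication by $K^{*}$ on the right, the integral parts of these
operators are $f\partial^{-1}\psi/\phi$, with $f=B\psi=0$ and
$f=\psi_{t}-\psi\phi_{t}/\phi-\phi(\psi/\phi)_{t}=0$ respectively. So
lemma~\ref{l1} applies to $K$, and (\ref{B}) holds with
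$B^{*}B=(L-\lambda)^{2}$. The coefficient of $\partial^{3}$ in $B=Q_{2}Q_{1}$
shows that the two steps add exactly $-2\phi_{x}/\phi$ to $w$.
\end{proof}

We now turn to rational solutions. A solution is called \emph{$x$-rational} if
$u$ and $v$ are rational functions of $x$ whose coefficients are analytic in
$t$ in some disc, and \emph{polynomial} if they are polynomials in $x$.

We need some terminology. For $c\in\CC$, put $s=z-c$ and $O_{c}=\CC[[s]]$. The
\emph{order} of a Laurent series is its lowest exponent. A \emph{lattice} at
$c$ is a linear space $W_{c}$ with
$s^{n}O_{c}\subset W_{c}\subset s^{-n}O_{c}$ for some $n=n_{c}$. It is
\emph{balanced} if its codimension in $s^{-n}O_{c}$ is $n$. A \emph{family} $W$
consists of balanced lattices $W_{c}$, $c\in\CC$, all but finitely many of them
equal to $O_{c}$. Families are the points of Wilson's adelic Grassmannian
\cite{W1,W2}. A meromorphic function \emph{belongs to} $W$ if its Laurent series
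at each $c$ lies in $W_{c}$. We call $W$ \emph{self-dual} if $W_{-c}$ is, for
every $c$, the annihilator of $W_{c}$ under the pairing
\[
\omega(f,g)=\res_{z=c}f(z)g(-z).
\]

\begin{lemma}\label{l2}
Let $M$ be a differential operator of order $m\geq1$ such that
$Ms^{j}=I(j)s^{j-m}+\cdots$, where $I$ is a polynomial of degree $m$. Then $M$
preserves at most one lattice. If it preserves one, this lattice contains $m$
independent solutions of $Mf=\lambda f$ for every $\lambda$. In particular, at a
nonsingular point of $M$ the only invariant lattice is $O_{c}$.
\end{lemma}

\begin{proof}
Let $V$ be invariant. If $j$ is the order of an element of $V$ and $I(j)\neq0$,
then so is $j-m$. The least order in each residue class modulo $m$ is therefore
a root of $I$, and this accounts for all the roots. Descending from large
orders, we see that the orders in $V$ are exactly the roots plus nonnegative
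multiples of $m$. The intersection of two invariant lattices thus has the same
orders as each of them, and equals each of them. Finally, $M-\lambda$ maps
$s^{n+m}O_{c}$ bijectively onto $s^{n}O_{c}$ for large $n$. Its kernel in $V$ is
therefore isomorphic to the kernel of the induced map
$V/s^{n+m}O_{c}\to V/s^{n}O_{c}$, which has dimension at least $m$.
\end{proof}

Next we recall the Baker function of a family. Put
\[
\theta=(\alpha x+\gamma)z+\beta z^{3}\quad(\alpha\neq0)\qquad
d(z)=\prod_{c}(z-c)^{n_{c}}.
\]
Let $W_{c}$ be cut out of $s^{-n_{c}}O_{c}$ by the conditions
$\res_{z=c}ff_{c,j}=0$, $1\leq j\leq n_{c}$. The functions
\begin{equation}
\varphi_{c,j}=\res_{z=c}d^{-1}f_{c,j}\,\e^{\theta} \label{phi}
\end{equation}
are linearly independent, and each is $\e^{\alpha cx}$ times a polynomial in
$x$. The monic operator $P$ whose kernel they span has coefficients rational in
$x$. The \emph{Baker function}
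\[
\Psi=\alpha^{-\deg d}\,d(z)^{-1}P\e^{\theta}=K\e^{\theta}\qquad
K=1+K_{1}\partial^{-1}+\cdots
\]
belongs to $W$. Where $\Wr(\varphi_{c,j})\neq0$, no nonzero function
$\e^{\theta}\rho(z)$ with rational $\rho$ and $\rho(\infty)=0$ belongs to $W$.
Subtracting leading terms one at a time, we obtain the usual principle:
\begin{quote}
$(\ast)$ if $\e^{\theta}\rho$ belongs to $W$ and $\rho$ is rational in $z$, then
$\e^{\theta}\rho$ is the result of applying a differential operator in $x$ to
$\Psi$.
\end{quote}
By interpolation, such functions approximate any element of $W_{c}$ to any
order. Hence the Laurent series of $\Psi,\Psi_{x},\Psi_{xx},\dots$, at a fixed
generic $x$, span a dense subspace of $W_{c}$.

The standard identity \cite{Dic}
\[
\sum_{c}\res_{z=c}(\partial^{j}\Psi)(x,z)\,\Psi(x,-z)
=\alpha^{-1}\res(\partial^{j}KK^{*})\qquad j\geq0
\]
shows that $KK^{*}=1$ if and only if
$\sum_{c}\res_{z=c}\Psi(x',z)\Psi(x,-z)\equiv0$. The terms of the last sum are
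rational functions times the distinct exponentials $\e^{\alpha c(x'-x)}$, so the
sum vanishes only if each term does. By density, and because the annihilator of
a balanced lattice is balanced, \emph{$KK^{*}=1$ if and only if $W$ is
self-dual}. In that case we choose $n_{-c}=n_{c}$. Then $\Wr(\varphi_{c,j})$ is
a polynomial in $x$, and $K_{1}=-\partial\log\Wr(\varphi_{c,j})$.

We shall also use Wilson's theorem \cite[theorem~2]{W1}: \emph{if $\Psi(x,z)$ is
the Baker function of a family for $\theta=xz$, then $\Psi(z,x)$ is the Baker
function of a family too.}

For a differential operator $R$ in $z$ with rational coefficients, define the
pseudodifferential operator $\hat R$ in $x$ by $R\e^{\theta}=\hat R\e^{\theta}$,
expanding at $z=\infty$. The map $R\mapsto\hat R$ reverses products. We have
$\hat R^{*}=\widehat{R^{\dagger}}$, where $\dagger$ reverses products, sends $z$
to $-z$ and fixes $\partial_{z}$. The operator $R^{\dagger}$ is the adjoint of
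$R$ with respect to $\omega$.

We call a pair $(\Lambda,W)$ \emph{admissible} if $W$ is a self-dual family and
every $W_{c}$ is preserved by the operator
\begin{equation}
\Lambda=h_{2}\partial_{z}^{2}+(h_{1}z^{2}+h_{0})\partial_{z}+h_{1}z-U(z).
\label{Lam}
\end{equation}
Here the $h_{i}$ are constants, and $U=g_{4}z^{4}+g_{2}z^{2}+g_{0}+O(z^{-2})$ is
an even rational function, required to be a polynomial if $h_{2}=0$. Note that
$\Lambda^{\dagger}=\Lambda$. Given such a pair, let $\alpha,\beta,\gamma$ depend
on $t$ according to
\begin{gather}
\alpha^{4}=9h_{2}\beta^{2}+3h_{1}\beta-g_{4}\qquad\dot\beta=-4\alpha^{3}\qquad
\dot\alpha x+\dot\gamma=6\alpha u_{0} \label{ode}\\
u_{0}=\frac{g_{2}-3h_{0}\beta-(6h_{2}\beta+h_{1})(\alpha x+\gamma)}{2\alpha^{2}}.
\nonumber
\end{gather}
The algebraic relation in (\ref{ode}) is preserved by the differential ones.
Direct substitution gives
\begin{gather*}
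\hat\Lambda=L_{0}+O(\partial^{-2})\qquad
(\partial_{t}-A_{0})(\alpha^{1/2}\e^{\theta})=0\\
L_{0}=\partial^{4}-2\partial u_{0}\partial
+h_{2}(\alpha x+\gamma)^{2}+h_{0}(\alpha x+\gamma)-g_{0}
\end{gather*}
where $A_{0}$ is $A$ with $u=u_{0}$. Consequently, $\hat R$ commutes with
$\partial_{t}-A_{0}$ whenever $R$ is independent of $t$. This applies to
$\hat\Lambda$ and also to $L_{0}$, which comes from the polynomial part of
$\Lambda$. Thus $L_{0},A_{0}$ is the Lax pair of a polynomial solution $w_{0}$.

The functions $\Lambda\Psi$ and $(\alpha^{1/2}\Psi)_{t}$ belong to $W$. By
$(\ast)$, the operators $K\hat\Lambda K^{-1}$ and $(KA_{0}+K_{t})K^{-1}$ are
differential. The first of them is self-adjoint, because $KK^{*}=1$. By
lemma~\ref{l1},
\begin{equation}
w=w_{0}-2\partial\log\Wr(\varphi_{c,j}) \label{sol}
\end{equation}
is an $x$-rational solution. The key step is the converse.

\begin{lemma}\label{l3}
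Every $x$-rational solution has the form (\ref{sol}) for some admissible pair.
\end{lemma}

\begin{proof}
Consider first $x\to\infty$. If $u$ had degree $m\geq2$, the first equation of
(\ref{dssh}) would give $\deg v=2m$, and the term $uv_{x}$ in the second could
not be cancelled. Hence $\deg u\leq1$ and $\deg v\leq2$.

Now consider the poles. After shrinking the disc, they are analytic functions
$x_{i}(t)$ with constant multiplicities. Put $s=x-x_{i}(t)$. By the first
equation, $v$ is regular wherever $u$ is. A simple pole of $u$ would give a
triple pole of $v$ and leave $v_{xxx}$ uncancelled. A pole of multiplicity
$m\geq3$ would give a pole of $v$ of multiplicity $2m$ and leave $uv_{x}$
uncancelled. So $u=\mu s^{-2}+\cdots$ and $v=\nu s^{-4}+\cdots$ with $\mu\neq0$,
and the leading terms give $\nu=\mu-\mu^{2}/2$ and $\nu(\mu-10)=0$. These are
the two branches of \cite{KS}. We have $Ls^{j}=I(j)s^{j-4}+\cdots$ with
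\[
I(j)=\bigl(j(j-1)-\mu\bigr)\bigl((j-2)(j-3)-\mu\bigr)+\nu.
\]
The roots of $I$ are $-1,1,2,4$ for $\mu=2$, and $-3,0,3,6$ for $\mu=10$. In both
cases they are distinct modulo $4$. Adding nonnegative multiples of $4$ to them,
we obtain
\[
\Sigma=\{-1,1,2,3,\dots\}\qquad\text{or}\qquad\Sigma=\{-3,0,1,3,4,5,\dots\}.
\]

Let $\mathcal F$ be the field of meromorphic functions of $t$, and let $Z$ be
the union of the kernels of all powers of $L$ in $\mathcal F((s))$. The indicial
polynomial of $L^{l+1}$ is $I(j)I(j-4)\cdots I(j-4l)$. So all orders in $Z$ lie
in $\Sigma$. The Frobenius solution for the largest root shows that arbitrarily
large orders occur. The space $Z$ is invariant under $\partial_{t}-A$, which
lowers every large order by exactly $3$. Hence large orders occur in every
residue class modulo $4$. Applying $L$, we obtain all of $\Sigma$.

It follows that $Z+s^{3}\mathcal F[[s]]=Z+s^{7}\mathcal F[[s]]$, so this space is
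$L$-invariant. Modulo $s^{3}\mathcal F[[s]]$, it has a basis of three Laurent
polynomials, with distinct orders $\geq-3$ and leading coefficients $1$.
Evaluating them at a generic $t_{0}$, we get a balanced $L$-invariant lattice
$V_{x_{i}}$. Its annihilator under $\res_{x=x_{i}}fg$ is also $L$-invariant,
because $L^{*}=L$. By lemma~\ref{l2}, $V_{x_{i}}$ is its own annihilator.

Fix $t=t_{0}$. The lattices $V_{x_{i}}$, together with $O_{c}$ at all other
points, form a family $V$ in the variable $x$. Let
\[
\Psi=\e^{xz}\left(1+\eta(z)x^{-1}+O(x^{-2})\right)
\]
be its Baker function, with the roles of $x$ and $z$ exchanged. By Wilson's
theorem, $\Psi=d(z)^{-1}P\e^{xz}=K\e^{xz}$ is also the Baker function of a family
$W$ in the variable $z$. Comparing the two descriptions, we see that $P$ has
poles only at the $x_{i}$, that $P\to d(\partial)$ as $x\to\infty$, and that
$\eta$ is rational with $\eta(\infty)=0$.

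Since $V_{x_{i}}$ annihilates itself, for all $z$ and $z'$ we have
\[
0=\res_{x=x_{i}}(P\e^{xz'})(P\e^{xz})=\res_{x=x_{i}}\e^{xz'}P^{*}P\e^{xz}.
\]
So the coefficients of $P^{*}P$ have no poles. Their limits at infinity give
$P^{*}P=d(-\partial)d(\partial)$. Thus $K^{*}K=1$, and $W$ is self-dual.

Write $u=-\frac12h_{1}x+b+O(x^{-1})$ and $r=h_{2}x^{2}+h_{0}x-g_{0}+O(x^{-1})$,
and define $\Lambda$ by (\ref{Lam}) with
\[
U=-z^{4}+2bz^{2}+g_{0}+2h_{2}\eta'(z).
\]
With $\chi=\e^{-xz}\Psi$, we have, up to terms $O(x^{-1})$,
\begin{gather*}
\e^{-xz}\Psi_{z}=x\chi\qquad\e^{-xz}\Psi_{zz}=x^{2}\chi+2\eta'\\
\e^{-xz}L\Psi=\left(h_{2}x^{2}+(h_{1}z^{2}+h_{0})x\right)\chi
+z^{4}-2bz^{2}+h_{1}z-g_{0}.
\end{gather*}
Hence $L\Psi-\Lambda\Psi=\e^{xz}O(x^{-1})$. This function belongs to $V$, so it
vanishes. Then $\Lambda\partial^{j}\Psi=\partial^{j}L\Psi$ belongs to $W$ for
every $j$, and by density $\Lambda$ preserves every $W_{c}$. Also
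$\hat\Lambda=K^{-1}LK$ is self-adjoint, which means that $U$ is even.

The pair $(\Lambda,W)$ is therefore admissible. The solution (\ref{sol}) with
$\alpha=1$ and $\beta=\gamma=0$ at $t=t_{0}$ has the same initial values of $u$
and $v$ as the given solution. Both are analytic, and (\ref{dssh}) determines
their Taylor series in $t$, so they coincide.
\end{proof}

It remains to list the admissible pairs. We may rescale $z$ and multiply all
functions of $z$ by $\exp(\gamma_{0}z+\beta_{0}z^{3})$. This preserves
admissibility and the equations (\ref{ode}), and changes neither $K$ nor
$\hat\Lambda$. The constant $g_{0}$ only adds a multiple of $t$ to $w$. Four
cases arise.

If $h_{2}\neq0$, we can make $\Lambda=\partial_{z}^{2}-U$. A pole of $U$ of
multiplicity greater than two would make $\Lambda$ lower all orders, which is
impossible on a lattice. By lemma~\ref{l2}, all eigenfunctions of $\Lambda$ are
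meromorphic, i.e.\ $U$ is \emph{monodromy-free}. According to \cite{DG}, this
holds exactly when, at every pole $c$,
\begin{equation}
U=\frac{m(m+1)}{s^{2}}+\sum_{j\geq0}U_{j}s^{j}\qquad
U_{1}=U_{3}=\cdots=U_{2m-1}=0 \label{locus}
\end{equation}
with a positive integer $m=m_{c}$. Under these conditions, the lattice spanned
by $s^{-m},s^{-m+2},\dots,s^{m-2}$ and $s^{m}O_{c}$ is invariant, so it is
$W_{c}$. For even $U$ these lattices form a self-dual family. Thus every even
monodromy-free $U$ gives exactly one admissible pair. With
$\gamma=\alpha\sigma$, the equations (\ref{ode}) become $\beta=-\dot\alpha/18$
and
\begin{equation}
\dot\alpha^{2}=36(\alpha^{4}+g_{4})\qquad\dot\alpha\not\equiv0\qquad
\dot\sigma=3g_{2}\alpha^{-2}. \label{ell}
\end{equation}

For $g_{4}=0$ the monodromy-free potentials are known. If $g_{2}\neq0$,
Oblomkov's theorem \cite{Obl} says that, up to a constant, they are
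\begin{equation}
U=g_{2}z^{2}-2\partial_{z}^{2}\log
\Wr\bigl(H_{k_{1}}(g_{2}^{1/4}z),\dots,H_{k_{n}}(g_{2}^{1/4}z)\bigr)
\label{herm}
\end{equation}
where $H_{k}$ are the Hermite polynomials and $0<k_{1}<\dots<k_{n}$. All of these
are even. If $g_{2}=0$, they are the Adler--Moser potentials \cite{DG}. The
$m$th of these has parameters of weights $1,3,\dots,2m-1$, which it determines
uniquely \cite{AM}. The reflection $z\to-z$ changes the signs of all the
parameters, so the only even potentials are
\begin{equation}
U=m(m+1)z^{-2}\qquad m=0,1,2,\dots. \label{bes}
\end{equation}

If $h_{2}=0$ and $h_{1}\neq0$, we can make
$\Lambda=-\frac13M$ with $M=(z^{2}-\kappa^{2})\partial_{z}+z$. Up to shifts,
(\ref{ode}) gives $\alpha=t$, $\beta=-t^{4}$ and $\gamma=\kappa^{2}t^{4}$. By
lemma~\ref{l2}, $W_{c}=O_{c}$ for $c\neq\pm\kappa$. For $\kappa\neq0$, the
functions $e_{k}=(z-\kappa)^{k}(z+\kappa)^{-k-1}$ satisfy
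\[
Me_{k}=(2k+1)\kappa e_{k}\qquad e_{k}(-z)=-e_{-k-1}(z)\qquad
\res_{z=\pm\kappa}e_{k}e_{l}=\pm\frac{\delta_{k+l,-1}}{2\kappa}.
\]
The eigenvalues are distinct. Hence, modulo $s^{n}O_{\kappa}$, the lattice
$W_{\kappa}$ is spanned by an arbitrary choice of $n$ of the $2n$ functions
$e_{-n},\dots,e_{n-1}$. The dual lattice $W_{-\kappa}$ is spanned in the same way
by the other $n$, and is invariant too. At either point, the absence of $e_{k}$
is the condition with $f_{c,j}=e_{-k-1}$.

For $\kappa=0$ we have $Mz^{j}=(j+1)z^{j+1}$. On $O_{0}$ the operator $M$ raises
orders by exactly one, so $W_{0}\cap O_{0}=z^{n}O_{0}$ for some $n$. The polar
parts of the elements of $W_{0}$ form an $M$-invariant space of dimension $n$,
which must be spanned by $z^{-1},\dots,z^{-n}$. Hence
\[
W_{0}=z^{n}O_{0}+\CC[M]f\qquad f=z^{-n}+b_{0}+b_{1}z+\dots+b_{n-1}z^{n-1}.
\]
Every such lattice is invariant and balanced. It is also self-dual: at $c=0$
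the form $\omega$ is skew and $M$ is symmetric, so $\omega(M^{i}f,M^{j}f)=0$.
The conditions defining $W_{0}$ are therefore given by the functions
$(M^{j-1}f)(-z)$.

If $h_{2}=h_{1}=0$ and $h_{0}\neq0$, then $\Lambda$ has no singular points. So
$W_{c}=O_{c}$ for all $c$, and (\ref{ode}) gives $w=6h_{0}xt$ up to shifts.

If $h_{2}=h_{1}=h_{0}=0$, we can make $\Lambda=(z^{2}-b)^{2}$. At a noncritical
point $c$, multiplication by $\Lambda-\Lambda(c)$ raises orders by one, so
$W_{c}=O_{c}$. For $b\neq0$, it raises orders by two at $c=0,\pm\sqrt b$. The
balanced invariant lattices there are $s^{m}O_{c}+\CC[\Lambda]f$, with $m\geq0$
and $f$ of order $-m$. We may choose $W_{0}$ and $W_{\sqrt b}$ freely among them:
$W_{0}$ is self-dual as above, and $W_{-\sqrt b}$ is fixed by duality. For $b=0$,
$W_{0}$ is any self-dual lattice with $z^{4}W_{0}\subset W_{0}$. The Wronskians
in this last case are restrictions of the polynomial tau-functions of the
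four-reduced CKP hierarchy, described in \cite{KL}.

Substituting these data into (\ref{phi}) and (\ref{sol}), we arrive at the
classification.

\begin{theorem}\label{t2}
Up to the shifts (\ref{shift}), the $x$-rational solutions of the DSSH system
are exactly the functions $w=w_{0}-2\partial\log\Wr(\varphi)$ of the following
five types, an empty Wronskian being $1$.

\textup{(i)} For an even potential
$U=g_{4}z^{4}+g_{2}z^{2}+\sum_{c}m_{c}(m_{c}+1)(z-c)^{-2}$ satisfying
(\ref{locus}), and a solution $\alpha,\sigma$ of (\ref{ell}),
\begin{gather*}
w_{0}=\frac{\dot\alpha}{12\alpha}(x+\sigma)^{2}
+\frac{g_{2}}{2\alpha^{2}}(x+\sigma)
-\frac{9g_{2}^{2}}{4}\int\frac{\mathrm{d}t}{\alpha^{4}}\qquad
\theta=\alpha(x+\sigma)z-\frac{\dot\alpha}{18}z^{3}\\
\varphi_{c,j}=\partial_{z}^{2j-1}\Bigl(\e^{\theta}
\prod_{c'\neq c}(z-c')^{-m_{c'}}\Bigr)\Big|_{z=c}\qquad1\leq j\leq m_{c}.
\end{gather*}
If $g_{4}=0$, then $U$ is (\ref{herm}) or (\ref{bes}), and one may take
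\[
\alpha=\frac{1}{6t}\qquad\sigma=36g_{2}t^{3}\qquad
w_{0}=-\frac{x^{2}}{12t}+12g_{2}xt^{2}-\frac{216}{5}g_{2}^{2}t^{5}.
\]

\textup{(ii)} For $\kappa\neq0$ and signs $\epsilon_{1},\dots,\epsilon_{2n}$ with
zero sum,
\begin{gather*}
w_{0}=\frac{x^{2}}{12t}+\frac23\kappa^{2}xt^{2}+\frac{2}{15}\kappa^{4}t^{5}
\qquad\theta=txz+t^{4}(\kappa^{2}z-z^{3})\\
\varphi_{j}=\res_{z=\epsilon_{j}\kappa}
\frac{\e^{\theta}}{(z-\kappa)^{j}(z+\kappa)^{2n+1-j}}\qquad1\leq j\leq2n.
\end{gather*}

\textup{(iii)} For arbitrary constants $b_{0},\dots,b_{n-1}$,
\begin{gather*}
w_{0}=\frac{x^{2}}{12t}\qquad\theta=txz-t^{4}z^{3}\\
\varphi_{j}=\res_{z=0}z^{-n}\e^{\theta}(z^{2}\partial_{z}+z)^{j-1}
\Bigl(z^{-n}+\sum_{i=0}^{n-1}b_{i}z^{i}\Bigr)\qquad1\leq j\leq n.
\end{gather*}

\textup{(iv)} $w=w_{0}=hxt$, with a constant $h\neq0$.

\textup{(v)} $w_{0}=bx$, $\theta=(x+6bt)z-4tz^{3}$, and the functions
(\ref{phi}) of a self-dual family invariant under multiplication by
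$(z^{2}-b)^{2}$, as described above.
\end{theorem}

Only in type (v) are both $u$ and $v$ bounded as $x\to\infty$. The rational
solutions of \cite{KS} belong to this type, with $b=0$. All the listed solutions
are rational in $t$, except those of type (i) with $g_{4}\neq0$. We call the
latter \emph{elliptic}, because the slope $\dot\alpha/(6\alpha)$ of $u$ at
infinity is a nonconstant elliptic function of $t$. In type (i) the polynomial
factor of $\varphi_{c,j}$ has degree $2j-1$, so the Wronskian has degree
$\sum_{c}m_{c}(m_{c}+1)/2$ in $x$. Thus $w$ has poles in $x$ if and only if $U$
has poles in $z$.

Two examples illustrate the list. Type (ii) with
$(\epsilon_{1},\epsilon_{2})=(-1,1)$ gives
\[
w=\frac{x^{2}}{12t}+\frac23\kappa^{2}xt^{2}+\frac{2}{15}\kappa^{4}t^{5}
-2\partial\log\left(1+4\kappa^{2}t^{2}(x-2\kappa^{2}t^{3})^{2}\right)
\]
which, for real $\kappa$, is real and regular at all real $x$ and $t\neq0$. The
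potential $U=g_{4}z^{4}+g_{2}z^{2}+m(m+1)z^{-2}$ satisfies (\ref{locus}) for
every $m$, so each elliptic background carries infinitely many solutions. For
$g_{2}=0$ and $m=1$ we get
\begin{equation}
w=\tfrac12a(t)x^{2}-\frac{2}{x}\qquad a=\frac{\dot\alpha}{6\alpha}\qquad
\ddot a=72a^{3} \label{ex}
\end{equation}
which is easily checked in (\ref{eq}).

We can now find how far the B\"{a}cklund transformations reach. In a chain of
transformations, the intermediate solutions may be arbitrary local analytic
solutions.

\begin{theorem}\label{t3}
Every solution rational in $x$ and $t$ is obtained from a polynomial solution
by a finite chain of elementary transformations. A non-polynomial elliptic
solution is not obtained from any polynomial solution by a finite chain of the
transformations (\ref{el}) and (\ref{ks}).
\end{theorem}

\begin{proof}
For a non-elliptic solution, we first find an operator $R$, and an operator
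$\Lambda_{1}$ differing from the polynomial part of $\Lambda$ by a constant, such
that
\begin{equation}
\Lambda R=R\Lambda_{1}\qquad R^{\dagger}R=F(\Lambda_{1})\qquad
RO_{c}\subset W_{c}\ \text{ for all }c \label{R}
\end{equation}
with $F$ a monic polynomial and $\hat R$ monic.

In types (ii)--(v), take $\Lambda_{1}=\Lambda$. It acts on the
finite-dimensional space $\bigoplus_{c}O_{c}/(O_{c}\cap W_{c})$. If $F_{0}$ is
its characteristic polynomial there, we can take $R=F_{0}(\Lambda)$ and
$F=F_{0}^{2}$. In type (i) with $g_{4}=0$, the potential is reached from a
polynomial one by classical Darboux steps \cite{Cru},
\[
\Lambda_{i}-\lambda_{i}=(\partial_{z}+f_{i})(\partial_{z}-f_{i})\qquad
\Lambda_{i+1}-\lambda_{i}=(\partial_{z}-f_{i})(\partial_{z}+f_{i}).
\]
For (\ref{bes}), $f_{i}=i/z$. For (\ref{herm}), $f_{i}$ is the logarithmic
derivative of the ratio of two successive Wronskians of Hermite functions. In
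both cases $f_{i}$ is rational, odd and $O(z)$. The product $R$ of the factors
$\partial_{z}-f_{i}$ satisfies the first two relations in (\ref{R}), and
$\hat R$ is monic because $3\beta=\alpha^{2}$. The space
$\{f\in O_{c}:Rf\in W_{c}\}$ is a $\Lambda_{1}$-invariant lattice, so it equals
$O_{c}$ by lemma~\ref{l2}.

By (\ref{R}), the function $R\e^{\theta}=\hat RK^{-1}\Psi$ belongs to $W$. By
$(\ast)$, the operator $\hat RK^{-1}$ is differential, and so is its adjoint
$B=K\hat R^{*}$. Put $L_{1}=\hat\Lambda_{1}$, the Lax operator of a polynomial
solution. Then $B$ is monic, and
\[
LB=BL_{1}\qquad(\partial_{t}-A)B=B(\partial_{t}-A_{0})\qquad B^{*}B=F(L_{1}).
\]
Theorem~\ref{t1} gives the required chain, after a suitable choice of the
additive constant in the polynomial solution.

For the second assertion, suppose that a chain leads from a polynomial solution,
with Lax operator $L_{1}$, to an elliptic solution, with Lax operator $L$. By
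theorem~\ref{t1}, we may assume that all its steps are elementary. The product
$B=\partial^{N}+B_{1}\partial^{N-1}+\cdots+B_{N}$ of their operators $Q$ satisfies
$LB=BL_{1}$ and $B^{*}B=F(L_{1})$.

Fix $t$. The coefficient of $\partial^{2N-j}$ in $F(L_{1})$ is a polynomial of
degree at most $j/2$. So the kernel of $F(L_{1})$, which contains $\ker B$,
consists of entire functions of growth order at most $3/2$. In particular, the
$B_{j}$ are meromorphic in the whole $x$-plane. The relation $LB=BL_{1}$
expresses $4B_{j,x}$ as a differential polynomial in $B_{1},\dots,B_{j-1}$ and
the coefficients of $L$ and $L_{1}$. A meromorphic function with a rational
derivative is rational, so all the $B_{j}$ are rational.

The Wronskian of $\ker B$ has logarithmic derivative $-B_{1}$, so it has
finitely many zeros. By Hadamard's theorem, it is a polynomial times the
exponential of a linear function. Hence $B_{1,x}\to0$ as $x\to\infty$, and the
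two solutions have the same slope of $u$ at infinity, for each $t$. By
theorem~\ref{t2}, the polynomial solution is elliptic too. Thus
$L_{1}=\hat\Lambda_{1}$, where
$\Lambda_{1}=\partial_{z}^{2}-g_{4}z^{4}-g_{2}z^{2}-g_{0}$ and $g_{4}\neq0$.

We claim that $L_{1}-\lambda$ is irreducible over $\CC(x)$ for every $\lambda$.
Otherwise, the left multiples of a proper right factor that lie in
$\CC[x,\partial]$ would form a proper left ideal, strictly larger than the one
generated by $L_{1}-\lambda$. The map $R\mapsto\hat R^{*}$ is an isomorphism of
$\mathcal D=\CC[z,\partial_{z}]$ onto $\CC[x,\partial]$ taking $\Lambda_{1}$ to
$L_{1}$. So the module $\mathcal D/\mathcal D(\Lambda_{1}-\lambda)$, which is
free of rank two over $\CC[z]$, would have a nonzero proper quotient. A
$\mathcal D$-module that is finitely generated over $\CC[z]$ is free over
$\CC[z]$. The quotient would therefore have rank one and be isomorphic to
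$\CC[z]\e^{\pi(z)}$, with a polynomial $\pi$. The image of $1$ would be a nonzero
solution $y=y_{0}(z)\e^{\pi(z)}$ of $\Lambda_{1}y=\lambda y$, with a polynomial
$y_{0}$. However, $Y=y'/y$ satisfies
\[
Y'+Y^{2}=g_{4}z^{4}+g_{2}z^{2}+g_{0}+\lambda
\]
and the coefficients of $z^{3}$ and $z$ force
$Y=Y_{2}z^{2}+Y_{0}-z^{-1}+\cdots$ at infinity. This means $\deg y_{0}=-1$, a
contradiction.

If $N>0$, the $L_{1}$-invariant space $\ker B$ contains an eigenfunction of
$L_{1}$, with some eigenvalue $\lambda$. The greatest common right divisor of
$B$ and $L_{1}-\lambda$ over $\CC(x)$ then has positive order, so it is
$L_{1}-\lambda$. Thus $B=B'(L_{1}-\lambda)$ with $LB'=B'L_{1}$. Repeating this
step, we reach $B'=1$. Hence $L=L_{1}$, and the elliptic solution is polynomial.
\end{proof}

In particular, even the simple solution (\ref{ex}) with $g_{4}\neq0$ is out of
reach of these B\"{a}cklund transformations, whichever polynomial solution one
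starts from. A related phenomenon for Schr\"{o}dinger operators of sextic growth
was observed in \cite{GV}. We should note that, for $g_{4}\neq0$, the potentials
in theorem~\ref{t2} are specified by the algebraic equations (\ref{locus}) for
their poles. We have no closed formula for all of them comparable to
(\ref{herm}), and we have not decided which non-polynomial elliptic solutions,
if any, are transformed into one another.

\end{document}
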